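\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GC}{\mathcal{C}_1}
\newcommand{\MC}{\mathcal{C}^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Mixing time of near-critical random graphs]{A short proof for the mixing time of near-critical random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
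\subjclass[2020]{05C80, 05C81, 60J10}
\keywords{Random graphs, random walk, mixing time, electrical networks}

\begin{abstract}
Let $\GC$ be the largest component of $\cG(n,p)$ for $p=(1+\epsilon)/n$, where $\epsilon\to0$ and $\epsilon^3n\to\infty$. Ding, Lubetzky and Peres proved that with high probability the lazy random walk on $\GC$ has mixing time of order $\epsilon^{-3}\log^2(\epsilon^3n)$. Their proof starts from a contiguous model for $\GC$, analyzes the walk on its $2$-core, and then estimates the delays caused by the attached trees.

We give a short proof of this theorem. The upper bound comes from the level sets of the voltage of a unit current, and the lower bound from one test function. A direct count replaces the contiguous model, so the only result about $\GC$ that we quote is the classical estimate of its numbers of vertices and edges.
\end{abstract}

\maketitle

\section{Introduction}

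The time that a random walk needs to approach equilibrium is often decided by a few atypical pieces of the underlying graph. The largest component $\GC$ of the Erd\H{o}s--R\'enyi graph $\cG(n,p)$ is a basic example. Write $p=(1+\epsilon)/n$. By the work of Bollob\'as \cite{Bol} and {\L}uczak \cite{Luc90}, $\GC$ has order $n^{2/3}$ vertices while $\epsilon^3n$ stays bounded, and it dominates all other components once $\epsilon^3n\to\infty$.

For fixed $\epsilon>0$, the mixing time on $\GC$ has order $\log^2n$ with high probability (w.h.p.). This is due to Fountoulakis and Reed \cite{FR2} and to Benjamini, Kozma and Wormald \cite{BKW}. For bounded $\epsilon^3n$ its order is $n$, by Nachmias and Peres \cite{NP}. The range in between was settled by Ding, Lubetzky and Peres \cite{DLP}, whose main theorem we reprove here.

\begin{maintheorem}[Supercritical regime \cite{DLP}]\label{thm-main}
Suppose that $\epsilon\to0$ and $\epsilon^3n\to\infty$, and let $p=(1+\epsilon)/n$. There are absolute constants $c,C>0$ such that w.h.p.\ the lazy random walk on the largest component of $\cG(n,p)$ satisfies
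\[
c\,\epsilon^{-3}\log^2(\epsilon^3n)\le\tmix\le C\epsilon^{-3}\log^2(\epsilon^3n).
\]
\end{maintheorem}

The proof in \cite{DLP} relies on the structure theorem of Ding, Kim, Lubetzky and Peres \cite{DKLP}, which is itself proved through Poisson cloning and local limit theorems. It bounds the mixing time of the $2$-core by a conductance profile, estimates local times there, and controls the time lost in the attached trees by a weighted Chernoff inequality. The pieces are joined through the forget time. The theorem has since been used as an input, for instance in \cite{KPT}, and we know of no other proof.

Our argument never considers the walk on the $2$-core. It applies to any expander, with no bound on the degrees. Given a multigraph $K$ and $0<\delta\le\frac12$, turn its edges into paths of independent geometric lengths with mean $1/\delta$, and then hang an independent Poisson$(1-\delta)$ Galton--Watson tree on every vertex. Call the result the \emph{$\delta$-decoration} of $K$.

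\begin{maintheorem}[Decorated expanders]\label{thm-decorated}
Fix $\alpha>0$. Let $K$ be an $\alpha$-expander with $N$ edges and minimum degree at least $3$, and let $0<\delta\le\frac12$. With probability tending to $1$ as $N\to\infty$, uniformly in $K$ and $\delta$, the mixing time and the relaxation time of the $\delta$-decoration of $K$ both have order $\delta^{-3}\log^2N$. The implied constants depend only on $\alpha$.
\end{maintheorem}

Each edge of $K$ grows into a block of diameter $O(\delta^{-1}\log N)$ and typical volume $\delta^{-2}$. We show in Section~\ref{sec-walk} that the mixing time is at most of order $\log N$ times the product of these two quantities. The reason is that the mixing time is bounded by the $L^1$ norm of a voltage, and the level sets of a voltage are connected. A connected set cannot collect too many heavy blocks, and expansion makes the level sets grow quickly. Section~\ref{sec-giant} checks the hypotheses of this bound and proves the matching lower bound. Section~\ref{sec-structure} compares $\GC$ with a decorated expander having $\delta\asymp\epsilon$ and $N\asymp\epsilon^3n$. Sections~\ref{sec-prelim}--\ref{sec-giant} alone give a complete proof to a reader who prefers to quote \cite{DKLP}, as \cite{DLP} does. We do not revisit the second result of \cite{DLP}, on the smaller components.

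Several of the ideas have earlier sources. Viewing the giant as a decorated expander is due to \cite{BKW}, and the geometric and Galton--Watson decorations are those of \cite{DKLP}. Benjamini and Kozma \cite{BK} used connected level sets of the voltage to bound resistances, and Section~\ref{sec-walk} adapts their method. Fountoulakis and Reed \cite{FR1} showed that mixing is governed by the expansion of connected sets. Lemma~\ref{lem-voltage} is a form of one of Aldous's characterizations of the mixing time \cite{Ald}, \cite[Chapter~4]{AF}. Counting multigraphs through their kernels is classical \cite{JKLP,Luc91}. What we add is a single voltage estimate that handles the paths and the trees together, and a short comparison that removes the need for the structure theorem.

\section{Preliminaries}\label{sec-prelim}

\subsection{Kernels, decorations and blocks}
Graphs may have loops and parallel edges, and a loop adds $2$ to the degree. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and call $e(G)-|G|$ its \emph{excess}. For a set of vertices $S$, let $d_G(S)$ be the sum of its degrees, $\bar E(S)$ the set of edges with an endpoint in $S$, and $\partial S$ the set of edges leaving $S$. We call $G$ an \emph{$\alpha$-expander} if $|\partial S|\ge\alpha\,d_G(S)$ whenever $d_G(S)\le e(G)$.

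A \emph{kernel} is a connected multigraph $K$ of minimum degree at least $3$. We always write $N=e(K)$, so that $|K|\le2N/3$. A \emph{decoration} $\omega$ of $K$ specifies a length $\ell_e\ge1$ for each edge, and an unlabeled rooted tree for each vertex of the graph obtained by turning each edge $e$ into a path of length $\ell_e$. Attaching these trees gives a multigraph $K[\omega]$ with the same excess as $K$. Every connected multigraph of positive excess has this form, with $K$ unique up to isomorphism: delete leaves repeatedly, then suppress the vertices of degree $2$.

For $0<\delta\le\frac12$ put $\mu=1-\delta$. Let $\Q_\delta$ be the law of the $\delta$-decoration: the lengths are independent with $\Q_\delta(\ell_e=j)=\delta\mu^{j-1}$, and the trees are independent Poisson$(\mu)$ Galton--Watson trees, or PGW$(\mu)$-trees for short.

Assign each vertex of $K$ to one of its incident edges, independently of $\omega$. The \emph{block} $B_e$ consists of the path replacing $e$, the trees at its interior vertices, and the trees at the endpoints assigned to $e$. Let $b_e$ be its number of edges. The blocks are connected, they partition the edges of $K[\omega]$, and they meet only at vertices of $K$. Under $\Q_\delta$ they are independent.

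\subsection{The supercritical giant component}
From now on $p$ and $\epsilon$ are as in Theorem~\ref{thm-main}, and $\lambda=\epsilon^3n$. We quote one classical result about $\GC$.

\begin{theorem}[\cite{Luc90}; see also {\cite[Chapter~5]{JLR}} and \cite{PW}]\label{thm-size}
W.h.p.\ $\GC$ has $(2+o(1))\epsilon n$ vertices and excess $(\frac23+o(1))\lambda$, and every other component has $o(\epsilon n)$ vertices.
\end{theorem}

In Section~\ref{sec-structure} we deduce the following comparison from it.

\begin{proposition}\label{prop-transfer}
There is an absolute constant $\alpha>0$ with the following property. Let $\cA_n$ be isomorphism-closed sets of multigraphs. Suppose that $\Q_\delta(K[\omega]\in\cA_n)\to0$, uniformly over $\delta\in[\epsilon/2,2\epsilon]$ and over $\alpha$-expander kernels $K$ with $\lambda/2\le N\le3\lambda$. Then $\P(\GC\in\cA_n)\to0$.
\end{proposition}

This is also a consequence of \cite[Theorem~2 and Lemma~3.5]{DKLP}. It is easier to prove because it neither identifies the degrees of the kernel nor fixes the value of $\delta$.

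\subsection{Mixing, hitting and voltages}
Let $G$ be a connected multigraph with degrees $d(z)$. The lazy random walk $(X_t)$ stays put with probability $\frac12$ and otherwise follows a uniform incident half-edge. Let $P$ be its transition matrix and $\pi(z)=d(z)/2e(G)$ its stationary law. The \emph{mixing time} is
\[
\tmix=\min\Bigl\{t:\max_x\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}\le\tfrac14\Bigr\},
\]
and the \emph{relaxation time} $\trel$ is the inverse spectral gap of $P$. Write $\nabla f$ for the increment of $f$ along an edge, with an arbitrary fixed orientation. We use two standard facts \cite[Chapters~12--13]{LPW}: for every nonzero $f$ whose support has $\pi$-measure at most $\frac12$,
\begin{equation}\label{eq-spectral}
\tmix\ge(\trel-1)\log2\qquad\text{and}\qquad\trel\ge\frac{\sum_zd(z)f(z)^2}{\sum_{E(G)}(\nabla f)^2}.
\end{equation}
The second is the variational formula for the gap, combined with $\operatorname{Var}_\pi f\ge\frac12\E_\pi f^2$. For upper bounds we use the following general theorem, in which $\tau_A$ is the hitting time of $A$.

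\begin{theorem}[Peres and Sousi {\cite[Theorem~1.1]{PS}}; Oliveira \cite{Oli}]\label{thm-hit}
There is an absolute constant $C$ such that $\tmix\le C\max\{\E_x\tau_A: x\in V(G),\ \pi(A)\ge\frac14\}$.
\end{theorem}

Let $\Delta f(z)=\sum_{u\sim z}(f(z)-f(u))=2d(z)(I-P)f(z)$. A \emph{voltage from $x$ to $y$} is a solution of $\Delta g=\one_x-\one_y$. It exists and is unique up to an additive constant. Summation by parts gives, for every $f$,
\begin{equation}\label{eq-parts}
f(x)-f(y)=\sum_{E(G)}\nabla f\,\nabla g=\sum_zg(z)\Delta f(z).
\end{equation}

\begin{lemma}\label{lem-voltage}
Suppose that for all $x\ne y$ some voltage $g$ from $x$ to $y$ satisfies $\sum_zd(z)|g(z)|\le W$. Then $\tmix\le CW$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\pi(A)\ge\frac14$ and $\psi=1-\one_A/\pi(A)$. Since $\E_\pi\psi=0$, we can solve $(I-P)f=\psi$. Since $|\psi|\le3$, equation \eqref{eq-parts} gives $f(x)-f(y)\le6W$ for all $x,y$. Off $A$ we have $Pf=f-1$, so $f(X_t)+t$ is a martingale up to time $\tau_A$. Hence $\E_x\tau_A=f(x)-\E_xf(X_{\tau_A})\le6W$, and Theorem~\ref{thm-hit} applies.
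\end{proof}

\section{Random walk on a decorated expander}\label{sec-walk}

The goal of this section is the following deterministic bound.

\begin{theorem}\label{thm-blocks}
Let $G=K[\omega]$, where the kernel $K$ is an $\alpha$-expander with $N$ edges. Suppose that
\begin{enumerate}
\item every block has diameter at most $\rho$ and at most $M\log N$ edges;
\item every connected set $S\subset V(K)$ satisfies $\sum_{e\in\bar E(S)}b_e\le M(d_K(S)+\log N)$.
\end{enumerate}
Then $\tmix\le C_\alpha\,\rho M\log N$, where $C_\alpha$ depends only on $\alpha$.
\end{theorem}

We first record two properties of level sets.

\begin{claim}\label{claim-levels}
Let $g$ be a voltage from $x$ to $y$, and let $s<t$.
\begin{enumerate}
\item[(a)] If the set $\{g>t\}$ is nonempty, then it is connected and contains $x$.
\item[(b)] If $j\ge1$ edge-disjoint paths of length at most $\rho$ join $\{g>t\}$ to $\{g\le s\}$, then $t-s\le\rho/j$.
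\end{enumerate}
\end{claim}

\begin{proof}
Let $U\ne V(G)$ be a component of $\{g>t\}$. Then $\sum_{z\in U}\Delta g(z)$ is the sum of the drops of $g$ along the edges leaving $U$, which is positive. Thus $x\in U$, proving (a).

For (b), let $f=(g\vee s)\wedge t$. On every edge $(\nabla f)^2\le\nabla f\,\nabla g$, so $\sum(\nabla f)^2\le t-s$ by \eqref{eq-parts}. By Cauchy--Schwarz, each of the paths contributes at least $(t-s)^2/\rho$ to this sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-blocks}]
Fix $x\ne y$, and let $g$ be a voltage from $x$ to $y$. Subtract a median, so that each of $\{g>0\}\cap V(K)$ and $\{g<0\}\cap V(K)$ has $d_K$-volume at most $N$. For $t\ge0$ put
\[
U_t=\{g>t\},\qquad S_t=U_t\cap V(K),\qquad k(t)=d_K(S_t)\le N.
\]
We will show that
\begin{equation}\label{eq-goal}
\sum_zd(z)\max\{g(z),0\}=\int_0^\infty d_G(U_t)\,dt\le C_\alpha\,\rho M\log N.
\end{equation}
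The same bound then holds for $-g$, which is a voltage from $y$ to $x$, and Lemma~\ref{lem-voltage} completes the proof.

First consider the set $I$ of levels $t\ge0$ with $U_t\ne\emptyset$ and $S_t=\emptyset$. For such $t$, the connected set $U_t$ and all its incident edges lie in one block, so $d_G(U_t)\le2M\log N$. If $s<t$ both belong to $I$, then a shortest path from $x$ to $V(K)$ joins $\{g>t\}$ to $\{g\le s\}$, and so $t-s\le\rho$. Thus $I$ contributes at most $2\rho M\log N$ to the integral.

Now suppose that $S_t\ne\emptyset$. Since $U_t$ is connected in $G$, the set $S_t$ is connected in $K$, and every block that meets $U_t$ has an endpoint in $S_t$. Therefore
\begin{equation}\label{eq-volume}
d_G(U_t)\le2M(k(t)+\log N).
\end{equation}
Let $\beta=1+\alpha/2$ and $I_j=\{t\ge0:\beta^j\le k(t)<\beta^{j+1}\}$ for $0\le j\le\log_\beta N$. Take $s<t$ in $I_j$. At least $\alpha\beta^j$ edges of $K$ leave $S_t$. At most $k(s)-k(t)\le\alpha\beta^j/2$ of them end in $S_s\setminus S_t$. The blocks of the others contain edge-disjoint paths of length at most $\rho$ from $\{g>t\}$ to $\{g\le s\}$. By Claim~\ref{claim-levels}(b), the interval $I_j$ has length at most $2\rho/(\alpha\beta^j)$. Together with \eqref{eq-volume}, this bounds the rest of the integral by
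\[
\sum_{0\le j\le\log_\beta N}\frac{2\rho}{\alpha\beta^j}\cdot2M(\beta^{j+1}+\log N)
=\frac{4\rho M}{\alpha}\sum_{0\le j\le\log_\beta N}\bigl(\beta+\beta^{-j}\log N\bigr).
\]
The last sum is $O_\alpha(\log N)$, which proves \eqref{eq-goal}.
\end{proof}

\section{Mixing on the giant component}\label{sec-giant}

In this section we prove Theorem~\ref{thm-decorated} and deduce Theorem~\ref{thm-main}. Probabilities refer to $\Q_\delta$.

\subsection{Controlling the blocks}
The first two estimates below are standard, and we include their proofs.

\begin{lemma}\label{lem-trees}
Let $T$ be a $\mathrm{PGW}(\mu)$-tree, where $\mu=1-\delta\ge\frac12$. For every $h\ge1$ and every edge $e$ of $K$,
\[
\P(\operatorname{height}(T)\ge h)\le\frac{4\delta\mu^h}{1-\mu^h},\qquad
\E e^{\delta^2|T|/4}\le1+\frac\delta2,\qquad
\E e^{\delta^2b_e/4}\le3.
\]
\end{lemma}

\begin{proof}
The probabilities $q_h=\P(\operatorname{height}(T)\ge h)$ satisfy $q_{h+1}=1-e^{-\mu q_h}$. Since $1/(1-e^{-u})\ge1/u+1/2$ for $u>0$, we get $1/q_{h+1}\ge1/(\mu q_h)+1/2$. Hence $1/q_h\ge\frac12\sum_{i=0}^{h-1}\mu^{-i}$, which gives the first bound.

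Put $y=1+\delta/2$, and let $\varphi_j=\E e^{\delta^2Z_j/4}$, where $Z_j$ counts the vertices of depth less than $j$. Then $\varphi_0=1$, and if $\varphi_j\le y$ then
\[
\log\varphi_{j+1}=\delta^2/4+\mu(\varphi_j-1)\le\delta/2-\delta^2/4\le\log y.
\]
The second bound follows by induction and monotone convergence.

Finally, $b_e$ is at most the total number of vertices in the trees rooted on the path of $e$, endpoints included. There are at most $\ell_e+1$ such trees, so
\[
\E e^{\delta^2b_e/4}\le\E y^{\ell_e+1}=\frac{\delta y^2}{1-\mu y}=\frac{2y^2}{1+\delta}\le3.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-decorated}: Upper bound on the mixing time}
Let $h=\lceil2\delta^{-1}\log N\rceil$, so that $\mu^h\le N^{-2}$. A given path has length more than $h$ with probability at most $N^{-2}$. A given tree has height at least $h$ with probability at most $6\delta N^{-2}$, and the expected number of trees is at most $N/\delta$. So, except with probability $7/N$, every block has diameter at most $\rho=3h$.

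Let $M=8\delta^{-2}$. By Lemma~\ref{lem-trees} and Markov's inequality, all blocks have at most $M\log N$ edges, except with probability $3/N$. Similarly, for a fixed $S\subset V(K)$, independence and $|\bar E(S)|\le d_K(S)$ give
\begin{equation}\label{eq-chernoff}
\P\Bigl(\sum_{e\in\bar E(S)}b_e>M(d_K(S)+\log N)\Bigr)\le3^{d_K(S)}e^{-2d_K(S)}N^{-2}\le2^{-d_K(S)}N^{-2}.
\end{equation}
To sum over connected $S$ we use the usual lattice-animal argument \cite{Kes}. Keep each edge of $K$ independently with probability $\frac12$. A connected set $S$ is then a cluster with probability at least $2^{-d_K(S)}$, since it suffices to keep its inner edges and delete $\partial S$. There are at most $|K|\le N$ clusters, so
\[
\sum_{S\text{ connected}}2^{-d_K(S)}\le N.
\]
Thus the event in \eqref{eq-chernoff} occurs for some connected $S$ with probability at most $1/N$. Altogether, with probability at least $1-11/N$, Theorem~\ref{thm-blocks} applies and yields $\tmix=O_\alpha(\delta^{-3}\log^2N)$.

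\subsection{Proof of Theorem~\ref{thm-decorated}: Lower bound on the mixing time}
Long paths are the obstacle to mixing for fixed $\epsilon$ \cite{BKW,FR2}. Once their trees are counted, they give the right bound here as well.

Let $k=\lfloor\frac1{16}\delta^{-1}\log N\rfloor$. Since $\mu\ge e^{-2\delta}$, each edge has $\ell_e>4k$ with probability $\mu^{4k}\ge N^{-1/2}$. So w.h.p.\ there are two such edges, and we choose two by looking only at the lengths. For either one, let $T_1,T_2,\ldots$ be the trees at the successive interior vertices of its path.

These trees have mean size $1/\delta$, and Lemma~\ref{lem-trees} gives $\E|T_i|^2\le16\delta^{-3}$. By Chebyshev's inequality, except with probability $O(1/(k\delta))=O(1/\log N)$, both paths satisfy
\[
\sum_{i=k}^{3k}|T_i|\ge k/\delta.
\]
For one of the two paths, $T_1\cup\dots\cup T_{4k-1}$ has $\pi$-measure at most $\frac12$. Define $f=\min\{i,4k-i\}$ on its tree $T_i$ for $1\le i<4k$, and $f=0$ elsewhere. Then $\sum(\nabla f)^2=4k$ and $\sum_zd(z)f(z)^2\ge k^3/\delta$. By \eqref{eq-spectral},
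\[
\trel\ge\frac{k^2}{4\delta}\ge c\,\delta^{-3}\log^2N.
\]
As $\tmix\ge(\trel-1)\log2$, this and the upper bound determine the order of both times. \qed

\subsection{Proof of Theorem~\ref{thm-main}}
In the range of Proposition~\ref{prop-transfer} we have $N\to\infty$ and $\delta^{-3}\log^2N\asymp\epsilon^{-3}\log^2\lambda$. Apply that proposition to the set of multigraphs whose mixing time lies outside $[c\,\epsilon^{-3}\log^2\lambda,\,C\epsilon^{-3}\log^2\lambda]$. For suitable $c$ and $C$, its hypothesis holds by Theorem~\ref{thm-decorated}. \qed

\section{The giant component as a decorated expander}\label{sec-structure}

It remains to prove Proposition~\ref{prop-transfer}.

\subsection{The law of the largest component}
Let $\theta=p/(1-p)$. Form a multigraph $G^*$ on $[n]$ by placing, independently, a Poisson$(\theta)$ number of edges on each pair and a Poisson$(\theta/2)$ number of loops at each vertex. It is simple with probability tending to $e^{-3/4}$, and conditioned on being simple it is $\cG(n,p)$. We may therefore work with $G^*$.

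The simple graph underlying $G^*$ is $\cG(n,p')$ with $p'=1-e^{-\theta}=p+O(n^{-2})$, and the expected number of loops and repeated edges is $O(1)$. By Theorem~\ref{thm-size}, w.h.p.\ $G^*$ has a strictly largest component $\MC$, whose excess $r$ lies in $[\lambda/2,\lambda]$. Its kernel has $r=N-|K|\ge N/3$. Hence w.h.p.
\begin{equation}\label{eq-typical}
|\MC|\ge\tfrac43\epsilon n\qquad\text{and}\qquad\lambda/2\le N\le3\lambda.
\end{equation}

Isomorphisms of multigraphs will act on vertices and half-edges. Fix one kernel $K$ in each isomorphism class. If the kernel of $\MC$ is isomorphic to $K$, choose one of the $|\Aut K|$ isomorphisms uniformly at random. This presents $\MC$ as $K[\omega]$, and we write $\P(K,\omega)$ for the probability of this outcome.

Let $m=m(\omega)$ be the number of vertices of $K[\omega]$, so that it has $m+r$ edges, where $r=N-|K|$. Let $a(\omega)$ be the product of the numbers of rooted automorphisms of the trees of $\omega$. Let $\eta(m)$ be the probability that the multigraph induced by $G^*$ on $n-m$ given vertices has no component with $m$ or more vertices. We claim that for $m\le n$,
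\begin{equation}\label{eq-law}
\P(K,\omega)=\frac{n!}{(n-m)!}\cdot\frac{\theta^{m+r}e^{-\theta m(n-m/2)}\,\eta(m)}{|\Aut K|\,a(\omega)}.
\end{equation}
Indeed, fix an injection of the vertices of $K[\omega]$ into $[n]$. The edges of $G^*$ meeting its image are exactly those of $K[\omega]$ with probability $\theta^{m+r}e^{-\theta m(n-m/2)}/\kappa$. Here $\kappa$ is the product of the factorials of the edge multiplicities, times $2$ for each loop. On this event the injection extends to exactly $\kappa$ isomorphisms, and its image is $\MC$ with probability $\eta(m)$. So the right-hand side of \eqref{eq-law}, multiplied by $|\Aut K|\,a(\omega)$, is the expected number of isomorphisms from $K[\omega]$ to $\MC$. Each isomorphism of the kernels that produces $\omega$ extends to exactly $a(\omega)$ of these, and \eqref{eq-law} follows.

\subsection{Expansion of the kernel}
The next lemma is a standard first-moment calculation; compare \cite[Lemma~5.3]{BKW} and \cite[Lemma~3.5]{DKLP}.

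\begin{lemma}\label{lem-expander}
For some absolute $\alpha>0$, the kernel of $\MC$ is w.h.p.\ an $\alpha$-expander.
\end{lemma}

\begin{proof}
Summing \eqref{eq-law} over $\omega$ shows that the probability of $K$ is $1/|\Aut K|$ times a function of $|K|$ and $N$. A uniform pairing of half-edges with prescribed degrees also produces each isomorphism class with probability proportional to $1/|\Aut K|$. So, given its degrees, the kernel is a uniform pairing conditioned to be connected. Expanders are connected, and hence it suffices to show that a uniform pairing of $2N$ half-edges, with all degrees at least $3$, is an $\alpha$-expander with probability tending to $1$ as $N\to\infty$, uniformly in the degrees.

Let $H(q)=-q\log q-(1-q)\log(1-q)$, and fix $\alpha\in(0,\frac12)$ with $\alpha+3H(\alpha)\le\frac1{12}$. Let $3\le s\le N$ and $q=s/2N$. A set $S$ of volume $s$ satisfies $|S|\le2Nq/3$ and $|S^c|\le2N(1-q)/3$, so $q^{|S|}(1-q)^{|S^c|}\ge e^{-2NH(q)/3}$. These weights sum to at most $1$, so there are at most $e^{2NH(q)/3}$ such sets.

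If $|\partial S|<\alpha s$, then some $2i>(1-\alpha)s$ half-edges of $S$ are paired among themselves. There are at most $e^{sH(\alpha)}$ ways to choose them. By Stirling's formula and the concavity of $H$, each choice is paired internally with probability
\[
\binom Ni\Big/\binom{2N}{2i}\le\binom Ni^{-1}\le C\sqrt s\,e^{-(1-\alpha)NH(q)}.
\]
Since $NH(q)\ge\frac s2\log(1/q)\ge s/3$, the expected number of sets of volume $s$ with $|\partial S|<\alpha s$ is at most
\[
C\sqrt s\,\exp\bigl[-\bigl(\tfrac13-\alpha-3H(\alpha)\bigr)NH(q)\bigr]\le C\sqrt s\,(s/2N)^{s/8}.
\]
The sum over $3\le s\le N$ tends to $0$ by dominated convergence.
\end{proof}

\subsection{Independence of the decorations}
Given the kernel, \eqref{eq-law} differs from $\Q_\delta$ by a factor that depends only on $m$. We choose $\delta$ so that this factor peaks at the $\Q_\delta$-mean of $m$.

\begin{lemma}\label{lem-dominate}
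There is an absolute constant $C$ such that the following holds for large $n$. For every kernel $K$ with $\lambda/2\le N\le3\lambda$ there is $\delta\in[\epsilon/2,2\epsilon]$ such that
\[
\P(\omega\mid K)\le C\,\Q_\delta(\omega)\qquad\text{whenever }m(\omega)\ge\tfrac43\epsilon n.
\]
\end{lemma}

\begin{proof}
For $\delta\in[\epsilon/2,2\epsilon]$ and $\mu=1-\delta$, the $\Q_\delta$-mean of $m$ is $(N/\delta-r)/\delta=(1+o(1))N\delta^{-2}$, while $n-\mu/\theta=(1+o(1))(\epsilon+\delta)n$. The first quantity is the larger at $\delta=\epsilon/2$ and the smaller at $\delta=2\epsilon$. Choose $\delta$ at which they are equal, and call their common value $m_0$. Then $(\frac32-o(1))\epsilon n\le m_0\le(3+o(1))\epsilon n$.

A PGW$(\mu)$-tree is isomorphic to a given rooted tree $T$ with probability $\mu^{|T|-1}e^{-\mu|T|}/|\Aut T|$. Consequently
\[
\Q_\delta(\omega)=\delta^N\mu^{-|K|}(\mu e^{-\mu})^m/a(\omega).
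\]
Put $\mu_i=\theta(n-i)=\mu+\theta(m_0-i)$. Comparing with \eqref{eq-law}, we find that for $m\le n$,
\begin{equation}\label{eq-density}
\P(\omega\mid K)=\frac1Z\,\Phi(m)\,e^{\theta m/2}\eta(m)\,\Q_\delta(\omega),\qquad\text{where}\quad
\Phi(m)=\prod_{i=0}^{m-1}\frac{\mu_ie^{-\mu_i}}{\mu e^{-\mu}}
\end{equation}
and $Z$ is a normalizing constant. For $m>n$ the left-hand side is zero.

If $i\ge\frac43\epsilon n$ then $\mu_i\le1-\epsilon/4$. Since $ue^{-u}$ increases on $[0,1]$, the $i$th factor of $\Phi$ is at least $1$ for $\frac43\epsilon n\le i\le m_0$ and at most $1$ for $m_0\le i<n$. So the maximum of $\Phi$ on $[\frac43\epsilon n,n]$ is $\Phi^*=\Phi(\lceil m_0\rceil)$. Also $1\le e^{\theta m/2}\le2$ and $\eta(m)\le1$. It therefore suffices to show that $Z\ge c\,\Phi^*$.

By Lemma~\ref{lem-trees}, the $\Q_\delta$-variance of $m=\sum_eb_e-r$ is $O(N\delta^{-4})=O(n/\epsilon)$. Hence $|m-m_0|\le\sigma$ with $\Q_\delta$-probability at least $\frac12$, for some $\sigma\asymp\sqrt{n/\epsilon}$. As $\sigma=o(\epsilon n)$, this window lies inside $[\frac43\epsilon n,4\epsilon n]$. For $i$ in the window, the derivative of $\log u-u$ between $\mu$ and $\mu_i$ is $O(\epsilon)$, so the $i$th factor of $\Phi$ is $e^{O(\epsilon\sigma/n)}$. Throughout the window, then,
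\[
\Phi(m)\ge e^{-O(\epsilon\sigma^2/n)}\,\Phi^*\ge c\,\Phi^*.
\]
Moreover, for such $m$, counting paths shows that the component of a given vertex among $n-m$ vertices has expected size at most $1/(1-\mu_m)\le4/\epsilon$. A component with at least $m$ vertices would make the sum of these sizes at least $m^2$. So $1-\eta(m)\le4n/(\epsilon m^2)=O(1/\lambda)$. Summing \eqref{eq-density} over the window now gives $Z\ge c\,\Phi^*$, with a smaller absolute constant $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-transfer}]
By \eqref{eq-typical} and Lemmas~\ref{lem-expander} and~\ref{lem-dominate},
\[
\P(\MC\in\cA_n)\le o(1)+C\sup_{K,\delta}\Q_\delta(K[\omega]\in\cA_n)=o(1),
\]
where the supremum is over the pairs $(K,\delta)$ in the statement. Conditioning $G^*$ to be simple increases probabilities by at most a bounded factor, so $\P(\GC\in\cA_n)\to0$.
\end{proof}

\end{document}
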